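\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\II}{\mathrm{II}_1}
\DeclareMathOperator{\tr}{tr}

\title[Quantum C*-groupoids and the hyperfinite factor]
{Finite quantum C*-groupoids and the hyperfinite $\II$ factor:\\
outer action by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{R\'esum\'e :}
Un C*-groupo\"ide quantique fini, connexe ainsi que son dual, poss\`ede
d'apr\`es M.-C.~David une action ext\'erieure sur le facteur hyperfini de
type $\II$. Cette note en donne une preuve directe : un d\'ecompte de
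dimensions remplace les carr\'es commutatifs, la trace de Markov et le
th\'eor\`eme de compacit\'e d'Ocneanu.

\medskip
\noindent\textsc{Abstract:}
By a theorem of M.-C.~David, a connected finite quantum C*-groupoid with
connected dual has an outer action on the hyperfinite $\II$ factor, and in the
regular case it is recovered from the resulting Jones tower. This note gives a
direct proof. One dimension count yields factoriality, outerness and all the
relative commutants together. It replaces commuting squares, Markov traces,
Perron--Frobenius theory and Ocneanu's compactness theorem.

\medskip
\noindent\textsc{AMS subject classification:} 46L37, 16T05.

\medskip
\noindent\textsc{Keywords:} Subfactors, quantum groupoids, crossed product,
outer action.

\tableofcontents

\section{Introduction}

Let $A$ and $B$ be finite quantum C*-groupoids (weak Hopf C*-algebras) in
duality, both connected. M.-C.~David proves in [D, \S6] that $A$ acts outerly
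on the hyperfinite $\II$ factor. This extends results of T.~Yamanouchi [Y] on
Kac algebras and of D.~Nikshych [N] on weak Kac algebras. The appendix of [D]
gives the theorem its strongest form. For regular $A$ and $B$, there is a depth
$2$ Jones tower of hyperfinite $\II$ factors
$$M_0\subset M_1\stackrel{e_1}{\subset}M_2=M_1\rtimes A
\stackrel{e_2}{\subset}M_3=M_2\rtimes B$$
with $M_0'\cap M_2=A$ and $M_1'\cap M_3=B$, from which the duality is recovered
as
$$\langle a,b\rangle=[M_1:M_0]^2\,\tr(aH^{1/2}e_2e_1H^{1/2}b).$$
Here $H$ is the Watatani index of the trace on $M_1'\cap M_2$. This is a
converse to the description of depth $2$ inclusions in [NV1] and [D, \S3]; see
[Das] for a planar algebra approach to these inclusions.

The proof in [D] goes through commuting squares. A trace on $A\rtimes B$ is
built from the modular theory of the Haar measures. It is shown to be a Markov
trace and to give a symmetric commuting square. Iterating the basic
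construction gives a periodic ladder, whose limits are factors by
Perron--Frobenius theory. Their relative commutants are then computed by
Ocneanu's compactness theorem [JS, \S5.7].

I give here a proof with none of these steps. I put an \emph{arbitrary} tracial
state on the algebra $\cdots\rtimes A\rtimes B\rtimes A\rtimes\cdots$ and take
the weak closures of its left halves. Their centres and relative commutants are
obtained from one inequality, which comes from the fact that
$\dim(VW)\le\dim V\cdot\dim W$ for a space $V$ of operators and a space $W$ of
vectors. No value of the trace has to be computed to obtain the outer action.

Several ingredients come from earlier work. Iterated crossed products are used
in [N] and [D], and the two-sided chain is that of F.~Nill and
K.~Szlach\'anyi [NSz] (see [BSz] for the weak case). That Haar projections
behave like Jones projections is known from [NSzW] and [BSz]; the identities
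needed are reproved below. Controlling a relative commutant by cutting with a
projection whose trace is bounded below is an idea of H.~Wenzl
[We, Theorem 1.6]. He works with periodic commuting squares and draws the lower
bound from Perron--Frobenius theory. The simplification lies in
\ref{count} and \ref{commutants}, where the bound $1/\dim A$ is obtained by
counting, for all traces at once, before anything is known to be a factor.

Part 2 recalls the standard facts that are used. Part 3 describes the chain,
and in part 4 I prove that the action exists and is outer. In part 5, I deduce
the remaining assertions of the appendix of [D], with a formula for the duality
that holds without regularity. No result proved in [D] is used. Its theorems on
self-duality and on deformation are separate questions and are not treated
here.

\section{Finite quantum C*-groupoids}

We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$, $\eps$ and $S$ for the coproduct,
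counit and antipode of both $A$ and $B$. The pairing
$\langle a,b\rangle=\langle b,a\rangle$ transposes products into coproducts,
units into counits and $S$ into $S$, and it satisfies
$\langle a,b^*\rangle=\overline{\langle S(a)^*,b\rangle}$. Every statement of
this part also holds with $A$ and $B$ exchanged. A product of subspaces means
the linear span of the products. We put
$$D=\dim A=\dim B,\qquad d=\eps(1)=\langle1,1\rangle .$$

\subsection{Counital subalgebras}\label{counital} [BNSz, \S2]
The maps
$$\eps_t(a)=a_{(1)}S(a_{(2)}),\qquad
\eps_s(a)=S(a_{(1)})a_{(2)}=1_{(1)}\eps(a1_{(2)})$$
are idempotent. Their ranges $A_t$ and $A_s$ are commuting unital
C*-subalgebras, and $\Delta(1)\in A_s\otimes A_t$. For $a,a'\in A$, $z\in A_t$
and $y\in A_s$, one has $\eps(a\eps_t(a'))=\eps(aa')$ and
\begin{align}
a_{(1)}\otimes\eps_t(a_{(2)})&=1_{(1)}a\otimes1_{(2)},&
\eps_s(a_{(1)})\otimes a_{(2)}&=1_{(1)}\otimes a1_{(2)},\label{eq:eps}\\
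\Delta(z)&=1_{(1)}z\otimes1_{(2)},&
\Delta(y)&=1_{(1)}\otimes y1_{(2)}.\label{eq:base}
\end{align}
The antipode is an anti-automorphism of the algebra and of the coalgebra $A$.
It exchanges $A_s$ and $A_t$ and agrees with $\eps_t$ on $A_s$. One calls $A$
\emph{regular} if $S^2$ is the identity on $A_s$ and $A_t$.

One calls $A$ \emph{connected} if $A_s\cap Z(A)=\C$, which is equivalent to
$B_s\cap B_t=\C$.

\subsection{Actions and crossed products}\label{crossed}
[NSzW, \S\S1.2 and 3], [NV2, \S\S4 and 8]
A left action of $A$ on a unital $*$-algebra $M$ is a left module structure
such that
$$a\la(xy)=(a_{(1)}\la x)(a_{(2)}\la y),\quad
(a\la x)^*=S(a)^*\la x^*,\quad a\la1=\eps_t(a)\la1 .$$
If $M$ is a von Neumann algebra, the maps $x\mapsto a\la x$ must be normal. All
our actions are \emph{standard}: $z\mapsto z\la1$ is injective on $A_t$.

The crossed product is $M\rtimes A=M\otimes_{A_t}A$, where $z\in A_t$ is
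identified with $z\la1\in M$. It is a $*$-algebra containing $M$ and $A$ as
unital $*$-subalgebras, with $xa=x\otimes a$ and
\begin{equation}\label{eq:cross}
ax=(a_{(1)}\la x)\,a_{(2)}\qquad(a\in A,\ x\in M).
\end{equation}
It is a von Neumann algebra if $M$ is one, and in particular a C*-algebra if
$M$ is a finite-dimensional C*-algebra. An action on a factor $M$ is
\emph{outer} if $M'\cap(M\rtimes A)=A_s$. An element $x$ is \emph{fixed} if
$a\la x=\eps_t(a)\la x$ for all $a$.

The formulas
$$b\la a=a_{(1)}\langle a_{(2)},b\rangle,\qquad
b\ra a=\langle a,b_{(1)}\rangle b_{(2)}$$
define a left action of $B$ on $A$ and a right $A$-module structure on $B$. The
map $z\mapsto z\la1$ is a $*$-isomorphism of $B_t$ onto $A_s$ that preserves
the counits. The \emph{dual action} of $B$ on $M\rtimes A$ is
$b\la(xa)=x(b\la a)$.

\subsection{Haar projections}\label{haar} [BNSz, 3.2 and 4.5]
There is a projection $p_A=S(p_A)$ in $A$ such that
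$$ap_A=\eps_t(a)p_A,\qquad p_Aa=p_A\eps_s(a),\qquad
\eps_t(p_A)=\eps_s(p_A)=1 .$$
The Haar measure $\phi=\langle\,\cdot\,,p_B\rangle$ is positive and faithful on
$A$, and it agrees with $\eps$ on $A_s$ and on $A_t$. Moreover
$p_B\la A\subset A_t$ and $A\ra p_B\subset A_s$.

\section{The chain of crossed products}

\subsection{Hypothesis}\label{hyp}
From now on $A$ and $B$ are connected, as in [D, 6.1]. This is necessary for
$M$ and $M\rtimes A$ to be factors, since $A_s\cap A_t$ is central in the first
and $A_s\cap Z(A)$ is central in the second. We also assume $D>1$. For $D=1$,
the theorems below hold with all $M_n$ equal to the hyperfinite $\II$ factor.

By \eqref{eq:base} and \ref{haar}, the spaces $p_B\la A_s$ and $A_t\ra p_B$ lie
in $A_s\cap A_t=\C$. Applying $\eps$ to find the first scalar, we get
\begin{equation}\label{eq:scalar}
p_B\la y=d^{-1}\eps(y)1\quad(y\in A_s),\qquad A_t\ra p_B\subset\C1 .
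\end{equation}

\subsection{The algebras $P_{i,j}$}\label{chain}
For $n\in\mathbb Z$, let $A_n$ be a copy of $A$ if $n$ is even and of $B$ if
$n$ is odd. Let $p_n$ be its Haar projection, and put $C_n=(A_n)_s$. By
\eqref{eq:base}, $C_n$ is stable under the action of $A_{n+1}$ on $A_n$.
Starting from this action and continuing with dual actions, we define
finite-dimensional C*-algebras
$$P_{i,i}=\C,\qquad P_{i,i+1}=C_{i+1},\qquad
P_{i,j}=P_{i,j-1}\rtimes A_j\quad(j\ge i+2).$$
Thus $P_{n-2,n}=A_n$. The equivariant inclusion $C_{i+1}\subset A_{i+1}$
induces, step by step, equivariant unital $*$-homomorphisms
$P_{i,j}\to P_{i-1,j}$. They are injective, because the tensor products are
taken over semisimple algebras. Let $P$ be the union of all the $P_{i,j}$. In
$P$ we have
$$C_n=(A_n)_s=(A_{n+1})_t,\qquad
P_{i,j}=A_{i+2}A_{i+3}\cdots A_j\quad(j\ge i+2),$$
together with the relations
\begin{equation}\label{eq:rel}
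\begin{gathered}
ba=a_{(1)}\langle a_{(2)},b_{(1)}\rangle b_{(2)}
\qquad(a\in A_n,\ b\in A_{n+1}),\\
A_m\text{ and }A_n\text{ commute if }|m-n|\ge2 .
\end{gathered}
\end{equation}
The first is \eqref{eq:cross}. For the second, let $x\in A_m$ and $b\in A_n$
with $m\le n-2$. By the definition of the dual action,
$bx=x(b_{(1)}\la1)b_{(2)}=xb$. It follows that $P_{i,j}$ commutes with $A_n$
for all $n\le i$.

\subsection{The Haar projections in the chain}\label{rules}

\begin{lem}
For $a\in A_n$ and $b\in A_{n+1}$,
\begin{align}
b_{(1)}\,a\,S(b_{(2)})&=b\la a,&
b\,a\,p_{n+1}&=(b\la a)\,p_{n+1},\label{eq:left}\\
S(a_{(1)})\,b\,a_{(2)}&=b\ra a,&
p_n\,b\,a&=p_n\,(b\ra a).\label{eq:right}
\end{align}
\end{lem}

\begin{proof}
Relation \eqref{eq:rel} reads
$ba=(b_{(1)}\la a)b_{(2)}=a_{(1)}(b\ra a_{(2)})$. Using \eqref{eq:eps}, and
then this relation with one factor equal to $1$, we find
\begin{align*}
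(b_{(1)}\la a)\,\eps_t(b_{(2)})
&=\big(1_{(1)}\la(b\la a)\big)1_{(2)}=b\la a,\\
\eps_s(a_{(1)})\,(b\ra a_{(2)})
&=1_{(1)}\big((b\ra a)\ra1_{(2)}\big)=b\ra a .
\end{align*}
The four formulas now follow from the definitions of $\eps_t$ and $\eps_s$ and
from $bp_{n+1}=\eps_t(b)p_{n+1}$ and $p_na=p_n\eps_s(a)$.
\end{proof}

\begin{prop}\
\begin{itemize}
\item[(i)] The unit belongs to $A_{n-1}p_nA_{n-1}$ and to $A_{n+1}p_nA_{n+1}$.
\item[(ii)] For $i\le j$, we have $p_i\,P_{i-2,j}\,p_i\subset p_i\,P_{i,j}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The Haar measure is faithful, so the maps $l\mapsto p_n\ra l$ and
$l\mapsto l\la p_n$, from $A_{n-1}$ and $A_{n+1}$ to $A_n$, are injective and
hence bijective. In particular they take the value $1$. Apply the first
formulas of \eqref{eq:right} and \eqref{eq:left}.

(ii) We have $p_iA_i=p_iC_i$ and $C_i\subset A_{i+1}$. For $b\in A_{i+1}$,
\eqref{eq:right} gives $p_ibp_i=p_i(b\ra p_i)$. Here $b\ra p_i$ lies in
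$C_{i+1}$, and by \eqref{eq:scalar} it is a scalar if $b\in C_i$. This settles
the cases $j=i+1$ and $j=i$. For $j\ge i+2$, write
$P_{i-2,j}=P_{i-2,i+1}P_{i,j}$ and note that the last factor commutes with
$p_i$.
\end{proof}

\subsection{Cancellation and simplicity}\label{cancel}
Let $y$ be an element of $P$, or of an algebra containing $P$ with the same
unit, and suppose that $y$ commutes with $A_{n-1}$ or with $A_{n+1}$. By
\ref{rules}(i), $y$ belongs to the ideal generated by $yp_n$, and also to the
ideal generated by $p_ny$. In particular, if either product is zero, then
$y=0$. We call this \emph{cancelling} $p_n$.

\begin{cor}
The algebra $P$ has a tracial state, and every tracial state on $P$ is
faithful.
\end{cor}

\begin{proof}
The tracial states of the algebras $P_{-n,n}$ form a projective system of
nonempty compact sets, which gives existence. For faithfulness, it suffices to
show that $P$ is simple. Let $I$ be an ideal containing a nonzero
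$x\in P_{i-1,j}$, with $i\le j$. Since $x$ commutes with $A_{i-1}$, we have
$xp_i\ne0$. By \ref{rules}(ii),
$$0\ne p_ix^*xp_i=p_iy\qquad\text{for some }y\in P_{i,j}.$$
As $y$ commutes with $A_{i-1}$, it belongs to $I$. Repeating this step, we
reach a nonzero element of $I$ in $P_{j,j}=\C$.
\end{proof}

\section{Action on the hyperfinite factor}

Fix any tracial state $\tr$ on $P$. The weak closure of $P$ in the GNS
representation is a von Neumann algebra containing $P$, on which $\tr$ is a
faithful normal trace. Let $M_j$ be the weak closure of $\bigcup_iP_{i,j}$,
that is, the von Neumann algebra generated by the $A_n$ with $n\le j$. It
commutes with $A_n$ for $n\ge j+2$. We write $\|x\|_2^2=\tr(x^*x)$.

\subsection{A dimension count}\label{count}

\begin{lem}
Let $K\subset L$ be a unital inclusion of finite-dimensional C*-algebras, with
$L=VK$ for a subspace $V$ of dimension $D$. Let $z$ be a central projection of
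$K$ such that $LzL=L$. Then $\sigma(1)\le D\,\sigma(z)$ for every positive
trace $\sigma$ on $L$.
\end{lem}

\begin{proof}
If $W$ is a finite-dimensional $L$-module, then $W=LzW=VKzW=VzW$, so that
$\dim W\le D\dim zW$. This is the inequality for the character of $W$, and
$\sigma$ is a nonnegative combination of characters.
\end{proof}

\subsection{Relative commutants}\label{commutants}

\begin{prop}
For all $i\le j$, we have $M_i'\cap M_j=P_{i,j}$.
\end{prop}

\begin{proof}
We know that $P_{i,j}$ commutes with $M_i$. Conversely, let
$x\in M_i'\cap M_j$. For $k<i$ with $i-k$ even, put
$$K=P_{k,i},\qquad L=P_{k-1,i}=A_{k+1}K,\qquad q=p_{k+2}\,p_{k+4}\cdots p_i .$$
The factors of $q$ commute, so $q$ is a projection of $K$. Let $z\in KqK$ be
its central support in $K$.

Let $x_k$ be the trace-preserving conditional expectation of $x$ onto
$P_{k,j}$. It commutes with $K$, because $K\subset P_{k,j}\cap M_i$. Applying
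\ref{rules}(ii) to $p_{k+2},p_{k+4},\dots,p_i$ in turn gives
$qP_{k,j}q\subset qP_{i,j}$. Hence $qx_k=qx_kq=qy_k$ for some
$y_k\in P_{i,j}$. Since $x_k-y_k$ commutes with $K$, we deduce
$$zx_k=zy_k .$$

Next, $A_{k+1}$ commutes with $p_{k+4}\cdots p_i$, so this product lies in
$A_{k+1}qA_{k+1}$ by \ref{rules}(i). Removing the other factors in the same
way, with $A_{k+3},\dots,A_{i-1}$, we get $1\in LqL$. Thus $LzL=L$.

The element $w=x-y_k$ commutes with $M_i$, which contains $L$. So
$\sigma=\tr(w^*w\,\cdot\,)$ is a positive trace on $L$, and Lemma \ref{count}
with $V=A_{k+1}$ gives
$$\|x-y_k\|_2^2\le D\,\|z(x-y_k)\|_2^2=D\,\|z(x-x_k)\|_2^2
\le D\,\|x-x_k\|_2^2 .$$
The right-hand side tends to $0$ as $k\to-\infty$. Since $P_{i,j}$ is
finite-dimensional, it contains $x$.
\end{proof}

\begin{cor}
Each $M_n$ is a hyperfinite factor of type $\II$.
\end{cor}

\begin{proof}
The case $i=j=n$ shows that $M_n$ is a factor. It is finite and hyperfinite by
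construction. We have $p_n\ne1$, because $p_nA_np_n=\C p_n$ and $D>1$. If $p_n$
were in $M_{n-1}$, it would commute with $A_{n+1}$, and cancelling in
$(1-p_n)p_n=0$ would give $p_n=1$. So the sequence
$M_n\supset M_{n-1}\supset\cdots$ is strictly decreasing, and $M_n$ is
infinite-dimensional.
\end{proof}

\subsection{Action of $A_n$ on $M_{n-1}$}\label{action}

\begin{prop}
The formula $a\la x=a_{(1)}xS(a_{(2)})$ defines an outer action of $A_n$ on
$M_{n-1}$, with fixed point algebra $M_{n-2}$. The map
$\Theta:x\otimes a\mapsto xa$ is an isomorphism of $M_{n-1}\rtimes A_n$ onto
$M_n$.
\end{prop}

\begin{proof}
The formula is normal in $x$. By \eqref{eq:left}, and because $A_n$ commutes
with $M_{n-2}$, it gives the dual action on the dense subalgebra
$\bigcup_iP_{i,n-1}$. Hence it preserves $M_{n-1}$. The axioms of an action and
relation \eqref{eq:cross} extend to $M_{n-1}$ by continuity, one variable at a
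time. So we have an action, and $\Theta$ is a $*$-homomorphism.

Put $p=p_{n+1}$ and $F(x)=p\la x$ for $x\in M_n$. The map $F$ is normal and
left $M_{n-1}$-linear, and it sends $A_n$ into $(A_n)_t$. So it takes its
values in $M_{n-1}$, and \eqref{eq:left} gives by continuity
\begin{equation}\label{eq:F}
pxp=F(x)p=pF(x)\qquad(x\in M_n).
\end{equation}
By \ref{rules}(i), write $1=\sum_ru_rpv_r$ with $u_r,v_r\in A_n$. For
$x\in M_n$, we get $px=p\sum_rF(xu_r)v_r$. As $M_n$ commutes with $A_{n+2}$, we
may cancel $p$:
$$x=\sum_rF(xu_r)v_r .$$
Therefore $x\mapsto\sum_rF(xu_r)\otimes v_r$ is a right inverse of $\Theta$. It
is also a left inverse: for $y\in M_{n-1}$ and $a\in A_n$, it sends $ya$ to
$$\sum_ryF(au_r)\otimes v_r=y\otimes\sum_rF(au_r)v_r=y\otimes a .$$

The action is outer because $M_{n-1}'\cap M_n=(A_n)_s$ by \ref{commutants}. A
fixed element $x$ satisfies $x=p_n\la x\in M_{n-2}$. Conversely, if
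$x\in M_{n-2}$, then $a\la x=\eps_t(a)x$ for all $a\in A_n$, so $x$ is fixed.
\end{proof}

\subsection{Conclusion}
Taking $n=2$, we have proved the result of [D, \S6].

\begin{thm}
A connected finite quantum C*-groupoid with connected dual acts outerly on the
hyperfinite $\II$ factor, and the crossed product is again a hyperfinite $\II$
factor.
\end{thm}

For a right action, apply the theorem to $A$ with the opposite product and
coproduct, and pass to the opposite factors.

\section{The Jones tower and the duality}

We now recover $A=A_2$ and $B=A_3$, with their pairing, from the factors. Let
$E_n$ be the trace-preserving conditional expectation onto $M_n$. On
$C_n=M_{n-1}'\cap M_n$, the counits of $A_n$ and $A_{n+1}$ agree, and they are
positive and faithful by \ref{haar}. So there is a unique positive invertible
$h_n\in C_n$ such that
$$\eps(y)=\tr(h_n^2\,y)\qquad(y\in C_n).$$
Note that $\eps(h_n^{-2})=1$.

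\subsection{Jones projections}\label{jones}
We use the characterization of the basic construction in
[PiPo, Proposition 1.2]. Let $N\subset M\subset\tilde M$ be $\II$ factors with
$[M:N]$ finite. Suppose that $\tilde M$ is generated by $M$ and a nonzero
projection $e$ such that $exe=E_N(x)e$ for all $x\in M$. Then $\tilde M$ is the
basic construction of $N\subset M$, with Jones projection $e$. In particular
$[\tilde M:M]=[M:N]=\tr(e)^{-1}$.

\begin{prop}
The sequence $(M_n)$ is a Jones tower of depth $2$. The Jones projection of
$M_{n-1}\subset M_n$ is $e_n=d\,h_n^{-1}p_{n+1}h_n^{-1}$. If $\lambda$ denotes
the index, then
\begin{equation}\label{eq:Ep}
E_n(p_{n+1})=(\lambda d)^{-1}h_n^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $p=p_{n+1}$. By \eqref{eq:scalar} and \eqref{eq:F}, we have
$pyp=d^{-1}\eps(y)p$ for $y\in C_n$. Taking $y=h_n^{-2}$ shows that $e_n$ is a
projection. Taking traces gives $\tr(py)=d^{-1}\tr(p)\tr(h_n^2y)$. Since
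$E_n(p)$ belongs to $M_{n-1}'\cap M_n=C_n$, it follows that
$$E_n(p)=d^{-1}\tr(p)\,h_n^2,\qquad E_n(e_n)=\tr(p)1 .$$

Let $x\in M_n$. By \eqref{eq:F}, $e_nxe_n=x'e_n$, where
$x'=dF(h_n^{-1}xh_n^{-1})\in M_{n-1}$. Any $y\in M_{n-1}$ commutes with $e_n$,
so
$$\tr(p)\tr(yx')=\tr(ye_nxe_n)=\tr(yxe_n)=\tr(p)\tr(yx).$$
Hence $x'=E_{n-1}(x)$.

Since $A_{n+1}p=C_np$, the space $A_npA_n$ is a left ideal of the algebra
$A_nA_{n+1}$. It contains $1$, so
\begin{equation}\label{eq:depth}
A_nA_{n+1}=A_npA_n=A_ne_nA_n .
\end{equation}
Thus $M_n$ and $e_n$ generate $M_{n+1}$. The index is finite because
$M_n=M_{n-1}A_n$. The characterization applies, and $\lambda=\tr(p)^{-1}$.
Finally, by \ref{commutants}, \eqref{eq:depth} is the depth $2$ condition
$$M_{n-2}'\cap M_{n+1}=(M_{n-2}'\cap M_n)\,e_n\,(M_{n-2}'\cap M_n).$$
\end{proof}

\subsection{Reflection of the chain}\label{reflection}

\begin{lem}
The antipode of $A_n$ sends $h_n$ to $h_{n-1}$. Consequently
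\begin{equation}\label{eq:sym}
h_np_n=h_{n-1}p_n,\qquad e_{n-1}=d\,h_n^{-1}p_nh_n^{-1}.
\end{equation}
\end{lem}

\begin{proof}
First, $P$ has only one tracial state. Given two of them, apply part 4 to their
average. Each is dominated by twice the average, so each extends to a normal
tracial state on the resulting factors $M_j$. They are therefore equal.

Second, the relations \eqref{eq:rel} between the unital subalgebras $A_n$ form
a presentation of $P$. Indeed, they give the multiplication rule
\eqref{eq:cross} of each successive crossed product. They also give the
identification of $z\in(A_{n+1})_t$ with $z\la1\in A_n$, since by
\eqref{eq:base} they imply
$$z\cdot1=\big(1_{(1)}\la(z\la1)\big)1_{(2)}=1\cdot(z\la1).$$

Now define $\rho:A_{n+m}\to A_{n-m}$ to be $S$ for even $m$ and $S^{-1}$ for
odd $m$. These maps reverse products and coproducts, and they preserve the
pairing between neighbours. For $a\in A_k$ and $b\in A_{k+1}$, relation
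\eqref{eq:rel} applied to the neighbours $\rho(b)$ and $\rho(a)$ therefore
reads
$$\rho(a)\rho(b)=\rho(b_{(2)})\,\langle a_{(2)},b_{(1)}\rangle\,\rho(a_{(1)}).$$
So $\rho$ extends to a unital anti-homomorphism of $P$. The trace
$\tr\circ\rho$ is positive, because $\rho$ sends projections to idempotents and
these have nonnegative trace. By uniqueness it equals $\tr$. In particular
$\tr\circ S=\tr$ on $A_n$.

For $y\in C_n$, we obtain
$$\tr\big(S(h_n^2)S(y)\big)=\tr(yh_n^2)=\eps(y)=\eps(S(y))
=\tr\big(h_{n-1}^2S(y)\big).$$
Since $S(C_n)=C_{n-1}$, this gives $S(h_n^2)=h_{n-1}^2$. Applying a polynomial
that agrees with the square root on their spectrum, we get $S(h_n)=h_{n-1}$.
Then $h_np_n=\eps_t(h_n)p_n=h_{n-1}p_n$. As $h_n$ and $h_{n-1}$ commute, we
also have $h_n^{-1}p_n=h_{n-1}^{-1}p_n$, which gives the formula for $e_{n-1}$.
\end{proof}

\subsection{Duality of the relative commutants}\label{duality}
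We write $h=h_2\in A_s=B_t$.

\begin{prop}
For $a\in A=M_0'\cap M_2$ and $b\in B=M_1'\cap M_3$,
$$\lambda^2\tr(ahe_2e_1hb)=\langle a,b\rangle .$$
\end{prop}

\begin{proof}
By \ref{jones} and \eqref{eq:sym}, $he_2e_1h=d^2p_3h^{-2}p_2$. Put
$c=b\la a\in A$. Using \eqref{eq:left}, and then \eqref{eq:Ep} for $n=2$ and
for $n=1$, we find
\begin{align*}
\lambda^2\tr(ahe_2e_1hb)
&=(\lambda d)^2\tr(ba\,p_3h^{-2}p_2)=(\lambda d)^2\tr(c\,p_3h^{-2}p_2)\\
&=\lambda d\,\tr(c\,p_2)=\lambda d\,\tr(\eps_t(c)p_2)\\
&=\tr(\eps_t(c)h_1^2)=\eps(c)=\langle a,b\rangle .\qedhere
\end{align*}
\end{proof}

\subsection{The operator $h$ in the regular case}\label{regular}
Write $A_s=\bigoplus_jM_{\nu_j}(\C)q_j$, and let $t_j$ be the trace of a
minimal projection under $q_j$. The Watatani index of $\tr$ on $A_s$ is
$H=\sum_j\nu_jt_j^{-1}q_j$. Equivalently, $\tr(H\,\cdot\,)$ is the character of
the left regular representation of $A_s$.

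\begin{lem}
If $A$ is regular, then $h=H^{1/2}$.
\end{lem}

\begin{proof}
We must show that $\eps$ is this character (compare [BSz, Lemma 4.6]). Left
multiplication by $y$ on $A_s$ is the map
$y'\mapsto\eps_s(yy')=1_{(1)}\eps(yy'1_{(2)})$, whose trace is
$\eps(y1_{(1)}1_{(2)})$. By regularity, $z=S^2(z)=\eps_t(S(z))$ for
$z\in A_t$. So this trace equals $\eps(y1_{(1)}S(1_{(2)}))=\eps(y)$.
\end{proof}

\subsection{Explicit formulas}\label{formulas}
To compare with the statement in [D], put
$$g_t=(p_B\la p_A)^{1/2}\in A_t,\qquad g_s=(p_A\ra p_B)^{1/2}\in A_s,$$
and define $\hat g_t,\hat g_s\in B$ in the same way. The invariance of $p_A$
and $p_B$ under $S$ gives $S(g_s^2)=g_t^2$.

The proof of \ref{jones} shows that
$p_{n+1}\la x=d^{-1}E_{n-1}(h_nxh_n)$ for $x\in M_n$. Take $n=2$ and $x=p_2$.
By \eqref{eq:sym} and \eqref{eq:Ep},
$$g_t^2=d^{-1}h_1E_1(p_2)h_1=\gamma^{-2}h_1^4,
\qquad\text{where }\gamma=d\sqrt\lambda .$$
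Thus $h_1^2=\gamma g_t$, and $h_2^2=\gamma g_s$ by Lemma \ref{reflection}. The
case $n=3$ gives $h_2^2=\gamma\hat g_t$ and $h_3^2=\gamma\hat g_s$. From
$\eps(h_2^{-2})=1$ we get $\gamma=\phi(g_s^{-1})$, and \eqref{eq:sym} becomes
\begin{equation}\label{eq:e}
e_1=d\gamma^{-1}g_s^{-1/2}p_A\,g_s^{-1/2},\qquad
e_2=d\gamma^{-1}\hat g_s^{-1/2}p_B\,\hat g_s^{-1/2}.
\end{equation}

For $a\in A$, we also have $\phi(a)=\eps(p_3\la a)=d^{-1}\tr(h_1^2h_2^2a)$,
that is,
$$\tr(a)=d\gamma^{-2}\phi(g_s^{-1}g_t^{-1}a),$$
and similarly on $B$. Finally $E_2(B)\subset M_1'\cap M_2=A_s$. So $A$ and $B$
form a commuting square over $A_s$, and $\tr(ab)=\tr(aE_{A_s}(b))$. These are
the formulas by which the trace on $A\rtimes B$ is defined in [D, 6.4].

\subsection{Conclusion}
We have obtained the full statement of [D, A.6].

\begin{thm}
Let $A$ and $B$ be connected finite quantum C*-groupoids in duality. There is a
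Jones tower of hyperfinite $\II$ factors
$$M_0\subset M_1\stackrel{e_1}{\subset}M_2\stackrel{e_2}{\subset}M_3,$$
of depth $2$ and index $d^{-2}\gamma^2$, with the following properties.
\begin{enumerate}
\item $A$ acts outerly on $M_1$, with fixed points $M_0$ and crossed product
$M_2$. Likewise $B$ acts outerly on $M_2$, with fixed points $M_1$ and crossed
product $M_3$.
\item There is an equality of commuting squares
$$\begin{matrix}M_1'\cap M_3&\subset&M_0'\cap M_3\\ \cup&&\cup\\
M_1'\cap M_2&\subset&M_0'\cap M_2\end{matrix}
\qquad=\qquad
\begin{matrix}B&\subset&A\rtimes B\\ \cup&&\cup\\ A_s&\subset&A\end{matrix}$$
in which $e_1$ and $e_2$ are given by \eqref{eq:e}.
\item The pairing is $\langle a,b\rangle=[M_1:M_0]^2\tr(ahe_2e_1hb)$, where
$h^2$ is the density of $\eps$ with respect to $\tr$ on $A_s$.
\item If $A$ and $B$ are regular, then $h=H^{1/2}$ depends only on the tower.
The quantum C*-groupoid structures that the tower defines on $M_0'\cap M_2$ and
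$M_1'\cap M_3$ through this pairing are then those of $A$ and $B$.
\end{enumerate}
\end{thm}

\begin{proof}
The tower is given by \ref{commutants} and \ref{jones}, and its index by
\ref{formulas}. Point (1) is \ref{action}, point (2) follows from
\ref{commutants} and \ref{formulas}, and point (3) is \ref{duality}. For (4),
use \ref{regular} and note that the two $*$-algebras and their pairing
determine the coproducts, counits and antipodes, by the rules stated at the
start of part 2.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BNSz] G.~B\"ohm, F.~Nill and K.~Szlach\'anyi: Weak Hopf algebras I. Integral
theory and C*-structure. \emph{J. Algebra 221 (1999), 385--438.}

[BSz] G.~B\"ohm and K.~Szlach\'anyi: Weak Hopf algebras II. Representation
theory, dimensions and the Markov trace. \emph{J. Algebra 233 (2000),
156--212.}

[D] M.-C.~David: C*-groupo\"ides quantiques et inclusions de facteurs :
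structure sym\'etrique et autodualit\'e, action sur le facteur hyperfini de
type $\II$. \emph{J. Operator Theory 54 (2005), 27--68.} Version with appendix:
arXiv:math/0306374.

[Das] P.~Das: Weak Hopf C*-algebras and depth two subfactors.
\emph{J. Funct. Anal. 214 (2004), 74--105.}

[JS] V.~Jones and V.~S.~Sunder: Introduction to Subfactors. \emph{London Math.
Soc. Lecture Note Series 234, Cambridge University Press (1997).}

[N] D.~Nikshych: Duality for actions of weak Kac algebras and crossed product
inclusions of $\II$ factors. \emph{J. Operator Theory 46 (2001), 635--655.}

[NSz] F.~Nill and K.~Szlach\'anyi: Quantum chains of Hopf algebras with quantum
double cosymmetry. \emph{Comm. Math. Phys. 187 (1997), 159--200.}

[NSzW] F.~Nill, K.~Szlach\'anyi and H.-W.~Wiesbrock: Weak Hopf algebras and
reducible Jones inclusions of depth 2. I: From crossed products to Jones
towers. \emph{arXiv:math/9806130.}

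[NV1] D.~Nikshych and L.~Vainerman: A characterization of depth 2 subfactors of
$\II$ factors. \emph{J. Funct. Anal. 171 (2000), 278--307.}

[NV2] D.~Nikshych and L.~Vainerman: Finite quantum groupoids and their
applications. \emph{New Directions in Hopf Algebras, MSRI Publications 43
(2002), 211--262.}

[PiPo] M.~Pimsner and S.~Popa: Iterating the basic construction.
\emph{Trans. Amer. Math. Soc. 310 (1988), 127--133.}

[We] H.~Wenzl: Hecke algebras of type $A_n$ and subfactors.
\emph{Invent. Math. 92 (1988), 349--383.}

[Y] T.~Yamanouchi: Construction of an outer action of a finite-dimensional Kac
algebra on the AFD factor of type $\II$. \emph{Internat. J. Math. 4 (1993),
1007--1045.}

\endgroup
\end{document}
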